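\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Size}{\mathrm{MaxSize}}
\newcommand{\Dim}{\mathrm{MaxDim}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tri}{tri}

\title{Ranks of powers and triangular submatrices\\ in graphical matrix spaces}
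\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS_G$ be the space of matrices over a field $\F$ that are supported on a graph $G$. Li, Qiao, Wigderson, Wigderson and Zhang (\emph{Israel J.\ Math.}, 2023) proved that among the subspaces of $\cS_G$ of bounded rank, and among those consisting of nilpotent matrices, the largest dimension is attained by a subgraph of $G$. They conjectured the same for subspaces whose matrices have at most $k$ non-zero eigenvalues. We prove this conjecture over every field for directed graphs without loops, and for all directed graphs when $|\F|>k$. In the remaining cases we prove it up to an additive error of $k$. These results come from a theorem that allows arbitrary simultaneous bounds on the ranks of all powers of the matrices.

We also strengthen the theorem on bounded rank, with no assumption on the field. Any subspace that is too large to have rank at most $r$ contains a matrix with an $(r+1)\times(r+1)$ submatrix that is triangular up to permutations and has non-zero diagonal entries.
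\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\F$ be a field and let $G=([n],E)$ be a directed graph, possibly with loops. The \emph{graphical matrix space} $\cS_G\leq\M(n,\F)$ consists of the matrices whose entries outside $E$ are zero. The same definition applies to a bipartite graph, whose two sides index the rows and the columns. A spanning subgraph $H$ of $G$ gives a subspace $\cS_H\leq\cS_G$, whose dimension is the number of arcs of $H$.

Li, Qiao, Wigderson, Wigderson and Zhang~\cite{LQWWZ} discovered that some extremal problems over all subspaces of $\cS_G$ are solved by these special subspaces. They call this an \emph{inherited correspondence}, and they proved one for each of the following properties.
\begin{itemize}
\item All matrices have rank at most $r$. The matching condition on $H$ is that it has no $r+1$ edges with distinct endpoints. For complete bipartite $G$ this is the theorem of Dieudonn\'e, Flanders and Meshulam~\cite{Die48,Fla62,Mes85}.
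\item All matrices are nilpotent. The condition on $H$ is that it is acyclic. For complete $G$ this is Gerstenhaber's theorem~\cite{Ger58}.
\end{itemize}
They proposed a statement that interpolates between nilpotent and singular matrices. Throughout, eigenvalues are taken in an algebraic closure and counted with algebraic multiplicity.

\begin{conjecture}[{\cite[Section 1.7]{LQWWZ}}]\label{conj}
For a directed graph $G$ on $[n]$ and $0\leq k\leq n$, the following two numbers are equal:
\begin{itemize}
\item the largest dimension of a subspace of $\cS_G$ all of whose members have at most $k$ non-zero eigenvalues;
\item the largest number of arcs in a subgraph of $G$ in which vertex-disjoint cycles cannot cover more than $k$ vertices.
\end{itemize}
\end{conjecture}

The cases $k=0$ and $k=n-1$ follow from the two results above. The case of the complete directed graph over a sufficiently large field is a theorem of Atkinson~\cite{Atk80}. We prove the following.

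\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj} holds under either of the following assumptions:
\begin{enumerate}
\item[(a)] $|\F|>k$;
\item[(b)] every strongly connected component of $G$ has fewer than $|\F|$ loops.
\end{enumerate}
In particular, it holds over every field when $G$ has no loops. For all $G$ and $\F$, its two numbers differ by at most $k$.
\end{theorem}

We do not prove exact equality when both (a) and (b) fail. That can happen only over a finite field, and for a given $k$ only over finitely many.

\subsection{Main results}

\subsubsection{Paths and cycles in directed graphs and ranks of powers}

The number of non-zero eigenvalues of $M\in\M(n,\F)$ is $\rank M^n$. So rank, nilpotency and the property in Conjecture~\ref{conj} are all conditions on the sequence $\rank M,\rank M^2,\dots,\rank M^n$. We treat the whole sequence at once.

\begin{definition}
A \emph{system} is a set $C$ of arcs, no two of which have the same tail or the same head. It is a vertex-disjoint union of cycles and paths, where a loop counts as a cycle and a path has at least one arc. Let $p(C)$ be the number of paths. For a directed graph $G$ and $j\geq1$, put
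\[
\nu_j(G)=\max\{\,|C|-(j-1)\,p(C) : C\text{ is a system in }G\,\}.
\]
For a matrix space $\cS$, put $\rho_j(\cS)=\max_{M\in\cS}\rank M^j$.
\end{definition}

Thus $\nu_1(G)$ is the matching number of the bipartite graph associated with $G$. A path has at most $n-1$ arcs, so $\nu_n(G)$ is the largest number of vertices covered by disjoint cycles. Also, $\nu_j(G)=0$ exactly when $G$ has no walk of length $j$.

The basic correspondence between these parameters is essentially due to Poljak~\cite{Pol89}, and for acyclic graphs to Gansner~\cite{Gan81}. We include a short proof that works over any field.

\begin{theorem}\label{thm:basic}
For every directed graph $G$ and every $j\geq1$, we have $\rho_j(\cS_G)=\nu_j(G)$.
\end{theorem}

Let $\br=(r_1,\dots,r_n)$ be a sequence of non-negative integers. Call a graph $H$ \emph{$\br$-bounded} if $\nu_j(H)\leq r_j$ for all $j\in[n]$. Call a matrix space $\cS$ \emph{$\br$-bounded} if $\rho_j(\cS)\leq r_j$ for all $j\in[n]$. Setting $r_j=n$ removes the $j$th condition. Let $\Size(G,\br)$ be the largest number of arcs in an $\br$-bounded subgraph of $G$, and let $\Dim(\cS_G,\br)$ be the largest dimension of an $\br$-bounded subspace of $\cS_G$. Our main theorem is the inherited correspondence for these properties.

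\begin{theorem}\label{thm:main}
Let $G$ be a directed graph on $[n]$ with $\ell$ loops, and let $t=\min\{\ell,r_1,\dots,r_n\}$. If $|\F|>t$, then
\[
\Dim(\cS_G,\br)=\Size(G,\br).
\]
Over every field, $\Size(G,\br)\leq\Dim(\cS_G,\br)\leq\Size(G,\br)+t$.
\end{theorem}

This contains both results of~\cite{LQWWZ} listed above, over all fields. For bounded rank, orient the bipartite graph from left to right, so that $\ell=0$. For nilpotency, take $r_n=0$. More generally, $t=0$ whenever some $r_j$ is zero, which gives the following refinement of the nilpotent case.

\begin{corollary}
Let $\F$ be any field and let $G$ be a directed graph on $[n]$.
\begin{enumerate}
\item For $j\in[n]$, the largest dimension of a subspace of $\cS_G$ on which $M^j=0$ equals the largest number of arcs in a subgraph of $G$ with no walk of length $j$.
\item Let $N\in\M(n,\F)$ be nilpotent. Among the subspaces of $\cS_G$ whose members are nilpotent with Jordan type dominated by that of $N$, the largest dimension is attained by $\cS_H$ for an acyclic subgraph $H$ of $G$.
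\end{enumerate}
\end{corollary}

Here the second part is the case $r_j=\rank N^j$.

There is also an induced correspondence. Following~\cite{LQWWZ}, for $\cS\leq\M(n,\C)$ and $U\leq\C^n$ let $\cS[U]=\{TMT^*:M\in\cS\}$, where the rows of $T$ are an orthonormal basis of $U$. The nilpotent case of the next theorem is proved in~\cite{LQWWZ}.

\begin{theorem}\label{thm:induced}
Let $G$ be a directed graph on $[n]$ and let $\F=\C$. The largest dimension of a subspace $U\leq\C^n$ for which $\cS_G[U]$ is $\br$-bounded equals the largest number of vertices in an $\br$-bounded induced subgraph of $G$.
\end{theorem}

\subsubsection{Matchings in bipartite graphs and triangular submatrices}

For the first power we can say more. The \emph{triangular rank} $\tri(M)$ of a matrix is the largest $d$ for which there are rows $a_1,\dots,a_d$ and columns $b_1,\dots,b_d$ with
\[
M(a_i,b_i)\neq0\ \text{ for all } i,\qquad M(a_i,b_{i'})=0\ \text{ for } i'<i.
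\]
It is at most the rank, and it can be much smaller. For instance, the $n\times n$ matrix with zeros on the diagonal and ones elsewhere has triangular rank at most $2$ and rank at least $n-1$.

\begin{theorem}\label{thm:tri}
Let $G$ be a bipartite graph, and let $h$ be the largest number of edges in a subgraph of $G$ with matching number at most $r$. Over any field, every subspace of $\cS_G$ of dimension greater than $h$ contains a matrix of triangular rank at least $r+1$.

The same conclusion holds for every additive group of more than $|\Gamma|^h$ matrices that are supported on $G$ and have entries in a finite abelian group $\Gamma$.
\end{theorem}

The bound is best possible for every $G$ and $r$, as an extremal subgraph shows. Let $f$ be any function on matrices such that $f(M)$ lies between $\tri(M)$ and the matching number of the support of $M$. Theorem~\ref{thm:tri} shows that the largest subspace of $\cS_G$ on which $f\leq r$ has dimension exactly $h$.

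Taking $f=\rank$ gives the theorem of~\cite{LQWWZ}. Guterman, Meshulam and Spiridonov~\cite{GMS} extended that theorem to the ranks defined by the functions $\sum_\sigma\omega(\sigma)\prod_iM(i,\sigma(i))$ with all $\omega(\sigma)\neq0$, which include the permanent. These ranks are also admissible choices of $f$, and Theorem~\ref{thm:tri} supplies one matrix that works for all $\omega$.

\subsection{Perspective: earlier methods and the role of loops}

Meshulam~\cite{Mes85} introduced the graph formed by the leading positions of the matrices in a space. He used the lexicographic order, as do~\cite{LQWWZ,GMS}. That order does not control eigenvalues: the matrix $\left[\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right]$ is nilpotent, but its first entry is a loop.

We instead order the positions by their weights under conjugation by diagonal matrices. This is the order underlying the degeneration arguments used over $\C$ by Draisma, Kraft and Kuttler~\cite{DKK}; see also Omladi\v{c} and \v{S}ivic~\cite{OS}. In place of a limit we use the Combinatorial Nullstellensatz, an idea taken from~\cite{Mes17,GMS}, and we apply it to the minors of $sI+M$. Diagonal conjugation distinguishes all off-diagonal positions but gives all diagonal positions the same weight. This is the only reason that the size of the field enters.

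The proof of Theorem~\ref{thm:tri} is of a different kind. It uses no polynomials and is modelled on the Halmos--Vaughan proof of Hall's theorem~\cite{HV}.

\subsection{Discussion and open problems}

The main open problem is whether Conjecture~\ref{conj}, or more generally Theorem~\ref{thm:main}, holds with no assumption on $\F$. We know of no counterexample. Example~\ref{ex} shows that for every prime power $q$, the subgraph constructed in our proof can fail when $|\F|=k=q$. In the remaining cases the order of the positions, or the subgraph itself, would have to be chosen with the space in view.

\section{Preliminaries}

\paragraph{Graphs and matrices.}
We identify the position $(a,b)$ of a matrix with the arc that has tail $a$ and head $b$. For $e=(a,b)$ we write $M(e)=M(a,b)$, and $\E_e=\E_{a,b}$ is the corresponding elementary matrix. A set of arcs is also regarded as a graph on $[n]$. A \emph{line} of a matrix is a row or a column.

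\paragraph{Polynomials.}
We use the following form of the Combinatorial Nullstellensatz.

\begin{theorem}[Alon {\cite[Theorem 1.2]{Alon}}]\label{thm:cn}
Let $f\in\F[x_1,\dots,x_m]$ have total degree $d_1+\dots+d_m$, and suppose that the coefficient of $x_1^{d_1}\cdots x_m^{d_m}$ in $f$ is non-zero. If $|\F|>d_i$ for all $i$, then $f$ is non-zero at some point of $\F^m$.
\end{theorem}

\paragraph{Orders of minors.}
Let $P$ be an $n\times n$ matrix over the power series ring $\F[[s]]$. For $0\leq p\leq n$, let $o_p(P)$ be the least order of vanishing at $s=0$ of a minor of $P$ of size $n-p$, with $o_n(P)=0$. By the Cauchy--Binet formula, $o_p(P)$ does not change when $P$ is multiplied on either side by a matrix that is invertible over $\F[[s]]$. The next lemma is a standard consequence of the Smith normal form.

\begin{lemma}\label{lem:smith}
For $M\in\M(n,\F)$ and $j\geq1$,
\[
\rank M^j=\max_{0\leq p\leq n}\bigl(n-o_p(sI+M)-jp\bigr).
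\]
\end{lemma}

\begin{proof}
The matrix $M$ is similar over $\F$ to the direct sum of an invertible matrix $M'$ and nilpotent Jordan blocks. List the sizes of these blocks as $\lambda_1\geq\dots\geq\lambda_n\geq0$, padding with zeros. The matrix $sI+M'$ is invertible over $\F[[s]]$. If $J$ is a nilpotent block of size $\lambda$, then $sI+J$ is equivalent over $\F[[s]]$ to $\operatorname{diag}(1,\dots,1,s^\lambda)$. Hence $sI+M$ is equivalent to $\operatorname{diag}(s^{\lambda_1},\dots,s^{\lambda_n})$, and $o_p(sI+M)=\sum_{i>p}\lambda_i$. It follows that
\[
n-\rank M^j=\sum_{i=1}^n\min\{\lambda_i,j\}=\min_{0\leq p\leq n}\Bigl(jp+\sum_{i>p}\lambda_i\Bigr).\qedhere
\]
\end{proof}

\section{Paths and cycles in directed graphs and ranks of powers}

\subsection{The basic correspondence}

Let $X,Y\subseteq[n]$ both have size $p$. Call a system $K\subseteq[n]^2$ an \emph{$(X,Y)$-system} if, for some $W\subseteq[n]\setminus(X\cup Y)$,
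\begin{equation}\label{eq:XY}
\{\text{tails of }K\}=[n]\setminus(Y\cup W),\qquad \{\text{heads of }K\}=[n]\setminus(X\cup W).
\end{equation}
Then $W$ is determined by $K$, and $|K|=n-p-|W|$. The paths of $K$ start in $X\setminus Y$, so $p(K)\leq p$. Conversely, every system is an $(X,Y)$-system, where $X$ and $Y$ are the sets of first and last vertices of its paths and $W$ is the set of uncovered vertices.

Delete the rows $Y$ and the columns $X$ from $sI+M$. For $0\leq m\leq n-p$, let $\phi_{X,Y,m}(M)$ be the coefficient of $s^{n-p-m}$ in the determinant of what remains. Expand the determinant, and in each term let $W$ record the diagonal positions at which $s$ is chosen. This gives
\begin{equation}\label{eq:expand}
\phi_{X,Y,m}(M)=\sum_K\pm\prod_{e\in K}M(e),
\end{equation}
where $K$ runs over the $(X,Y)$-systems with $m$ arcs. If this coefficient is non-zero, then $o_p(sI+M)\leq n-p-m$. Lemma~\ref{lem:smith} therefore shows that
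\begin{equation}\label{eq:test}
\phi_{X,Y,m}(M)\neq0\quad\Longrightarrow\quad\rank M^j\geq m-(j-1)p\ \text{ for all }j\geq1.
\end{equation}

\paragraph{Theorem~\ref{thm:basic}, restated.}
\emph{For every directed graph $G$ and every $j\geq1$, we have $\rho_j(\cS_G)=\nu_j(G)$.}

\begin{proof}
To see that $\rho_j(\cS_G)\geq\nu_j(G)$, let $C$ be a system in $G$ and put $M=\sum_{e\in C}\E_e$. A cycle with $a$ arcs contributes $a$ to $\rank M^j$, and a path with $a$ arcs contributes $\max\{a-(j-1),0\}$. So $\rank M^j\geq|C|-(j-1)p(C)$.

For the reverse inequality, let $M\in\cS_G$. Choose $p$ attaining the maximum in Lemma~\ref{lem:smith}, and put $m=n-p-o_p(sI+M)$. Then $\rank M^j=m-(j-1)p$, and $\phi_{X,Y,m}(M)\neq0$ for some $X,Y$ of size $p$. By~\eqref{eq:expand}, $G$ contains a system $K$ with $|K|=m$ and $p(K)\leq p$. Hence $\rank M^j\leq\nu_j(G)$.
\end{proof}

\subsection{The inherited correspondence}\label{sec:inherited}

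Give the position $(a,b)$ the weight
\[
w(a,b)=2^a-2^b,
\]
and let the weight of a set of positions be the sum of their weights. Loops have weight zero. The other positions have distinct non-zero weights, since for $a>b$ the binary expansion of $2^a-2^b$ determines $a$ and $b$. A matrix is upper triangular exactly when it is supported on positions of weight at most zero. By~\eqref{eq:XY}, every $(X,Y)$-system $K$ satisfies
\begin{equation}\label{eq:weight}
w(K)=\sum_{a\in X}2^a-\sum_{b\in Y}2^b.
\end{equation}

List the positions in order of decreasing weight, with the loops in any order among themselves. Let $\cS\leq\M(n,\F)$. Gaussian elimination with respect to this list gives a set $P$ of $\dim\cS$ positions, the \emph{pivots}, and a basis $(A_e)_{e\in P}$ of $\cS$. The matrix $A_e$ has entry $1$ at $e$, and it vanishes at all earlier positions and at all other pivots. Write $P=L\cup D$, where $D$ consists of the loops in $P$ and $L$ of the other pivots. We have the following two properties.
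\begin{enumerate}
\item[(P1)] If $e\in L$, then every non-zero entry of $A_e$ other than the one at $e$ lies at a position of weight less than $w(e)$.
\item[(P2)] If $e\in D$, then $A_e$ is upper triangular.
\end{enumerate}

The next lemma is the main step. It produces one graph that works for all powers simultaneously.

\begin{lemma}\label{lem:key}
Let $A\in\cS$ be upper triangular, and let $U=\{i:A(i,i)\neq0\}$. Suppose that $|U|<|\F|$. Then the graph $H=L\cup\{(i,i):i\in U\}$ satisfies $\nu_j(H)\leq\rho_j(\cS)$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $C$ be a system in $H$. Put $C'=C\cap L$, and let $U'$ be the set of vertices of $U$ not covered by $C'$. Then
\[
C^+=C'\cup\{(i,i):i\in U'\}
\]
is a system that contains $C$ and has the same paths. Let $X$ and $Y$ be the sets of first and last vertices of these paths. Put $u=|U'|$ and $m=|C^+|=|C'|+u$. Consider the polynomial
\[
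f(x,y)=\phi_{X,Y,m}\Bigl(yA+\sum_{e\in C'}x_eA_e\Bigr),
\]
which is homogeneous of degree $m$. We compute its coefficient of $y^u\prod_{e\in C'}x_e$.

By~\eqref{eq:expand}, a contribution to this coefficient comes from an $(X,Y)$-system $K$ with $m$ arcs, together with an assignment of its arcs to the variables. One arc $g_e$ is assigned to $x_e$ for each $e\in C'$, and the other $u$ arcs are assigned to $y$. For the contribution to be non-zero, $A_e(g_e)$ must be non-zero for each $e$, and $A$ must be non-zero at the other $u$ arcs. By (P1), $w(g_e)\leq w(e)$, with equality only if $g_e=e$. Since $A$ is upper triangular, each of the other arcs has weight at most zero, with equality only if it is a loop.

On the other hand, $K$ and $C^+$ are both $(X,Y)$-systems, so~\eqref{eq:weight} gives
\[
w(K)=w(C^+)=\sum_{e\in C'}w(e).
\]
All the inequalities above are therefore equalities. So $g_e=e$ for each $e\in C'$, and the other $u$ arcs of $K$ are loops at vertices of $U$. As $K$ is a system, none of these vertices is covered by $C'$. Hence they are exactly the $u$ vertices of $U'$.

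Thus there is just one non-zero contribution, and the coefficient is $\pm\prod_{i\in U'}A(i,i)\neq0$. The exponents in our monomial are $1$ and $u$, and both are less than $|\F|$. By Theorem~\ref{thm:cn}, some $M\in\cS$ has $\phi_{X,Y,m}(M)\neq0$. Now~\eqref{eq:test} gives
\[
\rho_j(\cS)\geq m-(j-1)|X|\geq|C|-(j-1)p(C).\qedhere
\]
\end{proof}

\paragraph{Theorem~\ref{thm:main}, restated.}
\emph{Let $G$ have $\ell$ loops, and let $t=\min\{\ell,r_1,\dots,r_n\}$. Then
\[
\Size(G,\br)\leq\Dim(\cS_G,\br)\leq\Size(G,\br)+t,
\]
and the first inequality is an equality if $|\F|>t$.}

\begin{proof}
If $H$ is an $\br$-bounded subgraph of $G$, then $\cS_H$ is $\br$-bounded by Theorem~\ref{thm:basic}. This proves the first inequality.

Now let $\cS\leq\cS_G$ be $\br$-bounded, with pivots $P=L\cup D$ as above. Every pivot is an arc of $G$. Put
\[
A=\sum_{e\in D}A_e,\qquad U=\{i:A(i,i)\neq0\}.
\]
The matrix $A$ is upper triangular by (P2), and it has entry $1$ at each position of $D$. So $|D|\leq|U|$. Every vertex of $U$ carries a loop of $G$, so $|U|\leq\ell$. The triangular matrix $A^j$ has $|U|$ non-zero diagonal entries, so $|U|\leq\rank A^j\leq r_j$ for each $j\in[n]$. Altogether,
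\[
|D|\leq|U|\leq t.
\]

If $|\F|>t$, then Lemma~\ref{lem:key} shows that $L\cup\{(i,i):i\in U\}$ is an $\br$-bounded subgraph of $G$. It has $|L|+|U|\geq|L|+|D|=\dim\cS$ arcs, which proves the equality.

Over an arbitrary field, apply Lemma~\ref{lem:key} to the zero matrix. It shows that $L$ is $\br$-bounded, so $\dim\cS=|L|+|D|\leq\Size(G,\br)+t$.
\end{proof}

Taking $\br=(n,\dots,n,k)$ proves part (a) and the last sentence of Theorem~\ref{thm:conj}. It also proves the conjecture for graphs without loops. Part (b) in full is proved in Section~\ref{sec:small}.

\subsection{The induced correspondence}

\paragraph{Theorem~\ref{thm:induced}, restated.}
\emph{The largest dimension of $U\leq\C^n$ for which $\cS_G[U]$ is $\br$-bounded equals the largest number of vertices in an $\br$-bounded induced subgraph of $G$.}

\begin{proof}
If $U$ is spanned by the standard basis vectors indexed by $V\subseteq[n]$, then $\cS_G[U]=\cS_{G[V]}$. With Theorem~\ref{thm:basic}, this shows that the first quantity is at least the second.

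Conversely, let $\dim U=d$, and let the rows of $T$ be an orthonormal basis of $U$. Choose a set $V$ of $d$ columns that form an invertible submatrix $T_V$. It suffices to show that $\nu_j(G[V])\leq\rho_j(\cS_G[U])$ for all $j$. For every $M\in\cS_{G[V]}$, the space $\cS_G[U]$ contains $N=T_VMT_V^*$, and
\[
sI+N=T_V(sB+M)T_V^*,\qquad\text{where }B=(T_V^*T_V)^{-1}.
\]
So $o_p(sI+N)=o_p(sB+M)$ for all $p$. Note that $B$ is positive definite.

Let $C$ be a system in $G[V]$ with $p$ paths, which start in $X$ and end in $Y$. Let $W$ be the set of vertices of $V$ that it does not cover. Take $M=\sum_{e\in C}x_e\E_e$, and delete the rows $Y$ and the columns $X$ from $sB+M$. In the determinant of the remaining matrix, the coefficient of $\prod_{e\in C}x_e$ is $\pm s^{|W|}\det B[W,W]$. This is non-zero because $B$ is positive definite. Hence the coefficient of $s^{|W|}$ is non-zero for some choice of the $x_e\in\C$. For this choice, $o_p(sI+N)\leq|W|=d-p-|C|$. Lemma~\ref{lem:smith} then gives $\rank N^j\geq|C|-(j-1)p$.
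\end{proof}

\section{Matchings in bipartite graphs and triangular submatrices}

In this section the entries of matrices lie in an arbitrary abelian group $\Gamma$. We say that a group $\cS$ of matrices \emph{meets} a rectangle $X\times Y$ of positions if it contains a non-zero matrix supported on $X\times Y$. We start with the square case.

\begin{lemma}\label{lem:hall}
Let $\cS$ be an additive group of $N\times N$ matrices that meets every rectangle $X\times Y$ with $|X|+|Y|=N+1$. Then $\cS$ contains a matrix of triangular rank $N$.
\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=1$ is clear. For $N\geq2$ there are two cases.

\paragraph{Case 1: $\cS$ meets every non-empty rectangle $X\times Y$ with $|X|+|Y|=N$.}
Fix a row $a$. By the hypothesis of the lemma, some non-zero $M_1\in\cS$ is supported on row $a$. Choose $b$ with $M_1(a,b)\neq0$. The members of $\cS$ that vanish on row $a$ and column $b$ form a group of $(N-1)\times(N-1)$ matrices. This group satisfies the hypothesis of the lemma by the assumption of this case. By induction it contains a matrix $M_2$ of triangular rank $N-1$. Column $b$ of $M_1+M_2$ is non-zero exactly in row $a$. Listing row $a$ and column $b$ first shows that $\tri(M_1+M_2)=N$.

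\paragraph{Case 2: $\cS$ does not meet some non-empty rectangle $X\times Y$ with $|X|+|Y|=N$.}
Let $X'$ and $Y'$ be the complements of $X$ and $Y$. Then $X\times Y'$ and $X'\times Y$ are square blocks of size less than $N$. Let $\cS_1$ consist of the restrictions to $X\times Y'$ of the members of $\cS$ supported on the rows $X$.

We claim that $\cS_1$ satisfies the hypothesis of the lemma. Let $X_1\subseteq X$ and $Y_1\subseteq Y'$ with $|X_1|+|Y_1|=|X|+1$. The side lengths of $X_1\times(Y_1\cup Y)$ sum to $N+1$, so some non-zero member of $\cS$ is supported on this rectangle. That member is not supported on $X\times Y$, so its restriction to $X\times Y'$ is non-zero. The restriction is supported on $X_1\times Y_1$, which proves the claim.

By induction, some $M_1\in\cS$ is supported on the rows $X$ and has triangular rank $|X|$ on the block $X\times Y'$. By the transposed argument, some $M_2\in\cS$ is supported on the columns $Y$ and has triangular rank $|Y|$ on the block $X'\times Y$. The sum $M_1+M_2$ agrees with $M_1$ on $X\times Y'$, agrees with $M_2$ on $X'\times Y$, and vanishes on $X'\times Y'$. Listing the rows $X$ before $X'$ and the columns $Y'$ before $Y$ shows that $\tri(M_1+M_2)=N$.
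\end{proof}

\begin{proposition}\label{prop:lines}
Let $\cS$ be an additive group of $m\times n$ matrices. Suppose that for every set of at most $r$ lines, some non-zero member of $\cS$ vanishes on those lines. Then $\cS$ contains a matrix of triangular rank at least $r+1$.
\end{proposition}

\begin{proof}
The assumption forces $\Gamma\neq0$ and $r<\min\{m,n\}$. Add $n-r-1$ rows and $m-r-1$ columns, to obtain a square of size $N=m+n-r-1$. Let $\cS^+$ be the group of $N\times N$ matrices whose original block lies in $\cS$ and whose other entries are arbitrary.

Consider a rectangle whose side lengths sum to $N+1=m+n-r$. If it contains a position outside the original block, then $\cS^+$ meets it in a matrix with one non-zero entry. Otherwise it is obtained from the original block by deleting $r$ lines, and $\cS^+$ meets it by assumption.

By Lemma~\ref{lem:hall}, some member of $\cS^+$ has triangular rank $N$. Of the $N$ positions $(a_i,b_i)$ that witness this, at most $m+n-2r-2$ lie in the added lines. So at least $r+1$ lie in the original block, and they show that this block has triangular rank at least $r+1$.
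\end{proof}

\paragraph{Theorem~\ref{thm:tri}, restated.}
\emph{Let $h$ be the largest size of a subgraph of the bipartite graph $G$ with matching number at most $r$. Let $\cS$ be either a subspace of $\cS_G$ of dimension greater than $h$, or a group of more than $|\Gamma|^h$ matrices supported on $G$ with entries in a finite abelian group $\Gamma$. Then some $M\in\cS$ has $\tri(M)\geq r+1$.}

\begin{proof}
The edges of $G$ that lie in a given set of at most $r$ lines form a subgraph with matching number at most $r$. So there are at most $h$ of them. In either case, restriction to these positions has a non-zero kernel on $\cS$. Proposition~\ref{prop:lines} now applies.
\end{proof}

\section{Loops over small fields}\label{sec:small}

We return to the notation of Section~\ref{sec:inherited}. For eigenvalues, the loops of different strongly connected components can be handled by different variables.

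\begin{proof}[Proof of Theorem~\ref{thm:conj}(b)]
Let $V_1,\dots,V_c$ be the vertex sets of the strongly connected components of $G$. Order the diagonal positions so that those in $V_1$ come first, then those in $V_2$, and so on. Suppose that every member of $\cS\leq\cS_G$ has at most $k$ non-zero eigenvalues. By Theorem~\ref{thm:basic}, it suffices to show that the pivot graph $P$, which has $\dim\cS$ arcs, satisfies $\nu_n(P)\leq k$.

Let $B_b$ be the sum of the matrices $A_e$ over the loops $e\in D$ in $V_b$. It is upper triangular, it has entry $1$ at each of these loops, and its diagonal vanishes on $V_1\cup\dots\cup V_{b-1}$.

Let $C$ be a union of disjoint cycles in $P$, and put $C'=C\cap L$. Let $U_b$ be the set of vertices $i\in V_b$ that are not covered by $C'$ and have $B_b(i,i)\neq0$. Let $m_b$ be the sum of $|U_b|$ and the number of arcs of $C'$ inside $V_b$. Each cycle lies in one component, so $\sum_bm_b\geq|C|$. For $M\in\cS_G$, let $\sigma_b(M)$ be the sum of the principal minors of size $m_b$ of the block $M[V_b,V_b]$. Consider
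\[
f(x,y)=\prod_{b=1}^c\sigma_b\Bigl(\sum_{a=1}^cy_aB_a+\sum_{e\in C'}x_eA_e\Bigr),
\]
which is homogeneous of degree $\sum_bm_b$. We compute its coefficient of $\prod_by_b^{|U_b|}\prod_{e\in C'}x_e$.

Each term of $f$ comes from a union of disjoint cycles with $m_b$ arcs in $V_b$ for each $b$. Such a union has weight zero, and so does $C'$. As in Lemma~\ref{lem:key}, each $x_e$ must therefore be assigned the arc $e$, and the $y$ variables must be assigned loops at vertices not covered by $C'$. Exactly $|U_b|$ of these loops lie in $V_b$.

The loops in $V_1$ can only be assigned to $y_1$. So they are the loops at $U_1$, and they use up the exponent of $y_1$. The loops in $V_2$ can then only be assigned to $y_2$, and so on. The coefficient is therefore $\pm\prod_b\prod_{i\in U_b}B_b(i,i)\neq0$.

Since $|U_b|<|\F|$ by assumption, Theorem~\ref{thm:cn} gives $M\in\cS$ with $\sigma_b(M)\neq0$ for all $b$. The block $M[V_b,V_b]$ then has at least $m_b$ non-zero eigenvalues. After a permutation of the vertices, $M$ is block triangular with these diagonal blocks. Hence $k\geq\sum_bm_b\geq|C|$.
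\end{proof}

Finally, we show that the hypothesis $|U|<|\F|$ in Lemma~\ref{lem:key} is sharp for every finite field.

\begin{example}\label{ex}
Let $\F=\F_q$ and $n=2q$. Let $\cS$ consist of the matrices $M_1\oplus M_2$ on $\{1,\dots,q\}\cup\{q+1,\dots,2q\}$, where
\[
M_1=y\,(I_q-\E_{1,q})+x\sum_{a=1}^{q-1}\E_{a+1,a},\qquad
M_2=x\,\E_{2q,q+1}+\sum_{a=q+1}^{2q-1}z_a\E_{a,a+1},
\]
and $x,y,z_a\in\F_q$. Since $(-1)^{q-1}=1$ in $\F_q$,
\[
\det(sI+M_1)=(s+y)^q-x^{q-1}y=s^q+y\,(1-x^{q-1}).
\]
So $M_1$ is nilpotent when $x\neq0$, while $M_2$ is nilpotent when $x=0$. Hence every member of $\cS$ has at most $q$ non-zero eigenvalues.

However, the pivots of $\cS$ are the $q$ arcs of the cycle on $\{q+1,\dots,2q\}$ together with one loop in $\{1,\dots,q\}$. These two disjoint cycles cover $q+1$ vertices. This does not contradict Conjecture~\ref{conj}, because replacing the loop by the arc $(2,1)$ gives a suitable subgraph with $\dim\cS=q+1$ arcs.
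\end{example}

\end{document}
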